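\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\m}{\mathcal}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\zero}{\mathbf{0}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of mass-shifting for truncated multivariate normal priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the mass-shifting theorem of Zhou, Ray, Pati and
Bhattacharya: for a normal vector with banded correlations truncated to the
positive orthant, the marginal mass near the origin decays as a power of the
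bandwidth. The proof compares the orthant with its own translates by
log-concavity, so that two crude probability bounds suffice. It applies whenever
the correlations within the band are bounded away from zero and one, with no
relation required between the two bounds. It also avoids a comparison inequality
in the original argument which is false as stated. An example shows that the
constants in the theorem must depend on the size of the neighborhood of the
origin.
\end{abstract}

\section{Introduction}
Suppose that $\theta$ is a centered normal vector in $\mathbb R^N$ conditioned to
have no negative coordinate, so that its density is
\begin{equation}\label{eq:density}
p(\theta)\propto \exp\big(-\theta^\T\Sigma_N^{-1}\theta/2\big),
\qquad \theta\in\m C=[0,\infty)^N .
\end{equation}
Although $p$ is largest at the origin, a single coordinate may be very unlikely to
be small. \citet{zhou2020} named this \emph{mass-shifting}. Their main theorem
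bounds $\bbP(\theta_1\le\delta)$ by a negative power of the bandwidth of
$\Sigma_N$. We give a proof of about one page, whose only outside ingredients are
Slepian's inequality, the log-concavity of normal distributions and Hilbert's
inequality.

Densities of the form \eqref{eq:density} serve as priors in shape-constrained
regression \citep{maatouk2017}, where mass-shifting offers an explanation for the
bias on flat regions reported by \citet{neelon2004}. The same effect is known in
probability as entropic repulsion; see \citet{bdz1995} for the lattice free field
and \citet{ffm2026} for stationary fields with a spectral singularity. The
closest earlier work is \citet{zhou2020} itself, and we know of no other proof of
its theorem. Our references to that paper are to the arXiv version. We have not
compared the text of the later journal version, which treats further correlation
structures.

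Section \ref{sec:main} contains the theorem and its proof. Section
\ref{sec:connect}, which the proof does not use, examines the original statement
and argument. The classical facts we need are stated in Appendix \ref{sec:aux}.

\section{Mass-shifting of truncated normal distributions}\label{sec:main}

\subsection{Marginal probabilities near the origin}
We write $\Phi$ for the standard normal distribution function and $\bPhi=1-\Phi$.
Inequalities between vectors hold coordinatewise, and $W_0,W_1,\ldots$ are
independent standard normal variables. Throughout, $\Sigma_N=(\rho_{ij})$ is a
positive definite correlation matrix with non-negative entries, $r$ is its first
column, and $Z\sim\m N(\zero,\Sigma_N)$. Set
\[
F(t)=\bbP(Z\ge t\,r)\quad(t\in\mathbb R),\qquad
\alpha_{N,\delta}=\bbP(\theta_1\le\delta)
=\frac{\bbP(Z_1\le\delta,\ Z\ge\zero)}{F(0)} .
\]

\citet{cartinhour1990} expressed the density of $\theta_1$ as a normal density
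times a skewing factor, by conditioning on $Z_1$. The same conditioning, combined
with log-concavity, shows that $\theta_1$ avoids the origin whenever relaxing the
constraints along $r$ makes them much easier to satisfy.

\begin{proposition}\label{prop:key}
For all $\delta,b,\lambda>0$,
\[
\alpha_{N,\delta}\le 2\,\delta\,e^{2\delta^2+2\lambda^2b^2}
\left\{\frac{F(0)}{F(-b)}\right\}^{\lambda}.
\]
\end{proposition}

\begin{proof}
The vector $R=Z-Z_1r$ is uncorrelated with $Z_1$, hence independent of it. Let
$E=\{R+\delta r\ge\zero\}$ and $s=\lambda b$. Since $r\ge\zero$,
\[
\{Z_1\le\delta,\ Z\ge\zero\}\subset E\cap\{0\le Z_1\le\delta\},
\qquad
E\cap\{Z_1\ge\delta+s\}\subset\{Z\ge s\,r\}.
\]
By independence, $\bbP(Z_1\le\delta,\,Z\ge\zero)\le(2\pi)^{-1/2}\delta\,\bbP(E)$
and $\bbP(E)\,\bPhi(\delta+s)\le F(s)$. Therefore
\begin{equation}\label{eq:shift}
\alpha_{N,\delta}\le
\frac{\delta}{(2\pi)^{1/2}\,\bPhi(\delta+s)}\cdot\frac{F(s)}{F(0)} .
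\end{equation}
The first factor is at most $2\delta e^{2\delta^2+2s^2}$, because
$\bPhi(x)\ge e^{-x^2}/3$ for $x\ge0$ (Lemma \ref{lem:tail}). For the second, $F$
is log-concave (Lemma \ref{lem:logc}), and $0$ is the average of $-b$ and $s$ with
weights $\lambda/(1+\lambda)$ and $1/(1+\lambda)$. Hence
$F(-b)^\lambda F(s)\le F(0)^{1+\lambda}$.
\end{proof}

\subsection{Mass-shifting under banded correlation}
For $2\le K\le N$, let $\m B_{N,K}$ consist of the matrices $\Sigma_N$ as above
with $\rho_{ij}=0$ whenever $|i-j|\ge K$. Denote the extreme correlations within
the band by\footnote{\citet{zhou2020} print $|i-j|\le K$ in the definition of
$\rho_{\min}$, which would force $\rho_{\min}=0$. Their text and their proof use
the minimum within the band, as here.}
\[
u=\rho_{\min}=\min_{0<|i-j|<K}\rho_{ij},\qquad
v=\rho_{\max}=\max_{i\ne j}\rho_{ij}.
\]

\begin{theorem}\label{thm:main}
Let $\Sigma_N\in\m B_{N,K}$ with $0<u\le v<1$, and put
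\[
G=\frac{u^2(1-v)^2}{64},\qquad L=e^{1+\pi/u},\qquad C=2^{\,2+L/16}.
\]
If $K>L$, then for every $\delta>0$,
\[
\alpha_{N,\delta}\le C\,\delta\,e^{2\delta^2}K^{-G}.
\]
\end{theorem}

Theorem 2 of \citet{zhou2020} assumes in addition that $(u,v)$ lies in
\[
\m Q=\big\{(u,v)\in(0,1)^2:\ u\le v\le u/\{2(1-u)\}\big\},
\]
and asserts that for some positive rational function $G$ of $(u,v)$ and some $C'$
free of $N$,
\begin{equation}\label{eq:original}
\alpha_{N,\delta}\le C'\,\delta\,(\log K)^{1/2}K^{-G}
\qquad(K\ge K_0,\ \delta>0).
\end{equation}
Theorem \ref{thm:main} gives \eqref{eq:original} for every $\delta>0$, in either
of two ways. One may take $C'=Ce^{2\delta^2}$ and any $K_0>L$, so that $K_0$ is
free of $\delta$. Or one may take $C'=C$ and $K_0>L$ so large that
$(\log K_0)^{1/2}\ge e^{2\delta^2}$. The original proof is of the second kind, as
its $K_0$ depends on $\delta$. No proof can make both constants free of $\delta$,
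because that version of \eqref{eq:original} is false, already at
$\delta=3(\log K)^{1/2}$; see Proposition \ref{prop:example}.

\begin{remark}
Theorem \ref{thm:main} yields $\alpha_{N,\delta}\le C\delta K^{-G/2}$
simultaneously for all $0<\delta\le(G\log K)^{1/2}/2$. Thus the bound is uniform
over a range of $\delta$ of the largest possible order. Letting $\delta\to0$ in
the theorem bounds the density of $\theta_1$ at the origin by $CK^{-G}$.
\end{remark}

The original argument estimates the numerator and denominator of
$\alpha_{N,\delta}$ separately. It uses a block approximation, a generalization of
Slepian's inequality derived by smoothing and interpolation, and upper and lower
estimates under compound symmetry. The two resulting exponents must then be
compared, which is the source of $\m Q$. With Proposition \ref{prop:key} no such
comparison arises. When $b$ is of order $(\log K)^{1/2}$, any polynomial decay of
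$F(0)/F(-b)$ is enough, because the gain in the exponent is linear in $\lambda$
and the cost is quadratic.

We borrow from \citet{zhou2020} the use of Slepian's inequality to decouple
coordinates and to pass to compound symmetry. Splitting off a rank-one component
and exploiting log-concavity are familiar devices in the study of Gaussian
persistence \citep{ffm2021,ffm2026}. Lemma \ref{lem:band} below adapts the
classical use of Hilbert's inequality to test a triangular matrix
\citep{kwapien1970}; see also \citet{srinivasan2023}.

\subsection{Proof of Theorem \ref{thm:main}}
We apply Proposition \ref{prop:key} with $b=(2\log K)^{1/2}/u$, for which we need
an upper bound on $F(0)$ and a lower bound on $F(-b)$.

For $F(0)$, keep only the first $K$ constraints. By Slepian's inequality (Lemma
\ref{lem:slepian}), their probability does not decrease when $Z_j$ is replaced by
$v^{1/2}W_0-(1-v)^{1/2}W_j$ for $1\le j\le K$. If these new variables are all
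non-negative and $x>0$, then either $\max_{1\le j\le K}W_j\le x$ or
$W_0\ge x\{(1-v)/v\}^{1/2}$. Hence
\begin{equation}\label{eq:split}
F(0)\le\bbP\Big(\min_{j\le K}Z_j\ge0\Big)
\le e^{-K\bPhi(x)}+\bPhi\big(x\{(1-v)/v\}^{1/2}\big).
\end{equation}
Take $x^2=v\log K$. Lemma \ref{lem:tail} and the inequality
$e^{-y/3}\le y^{-1/2}$, valid for all $y>0$, give
\begin{equation}\label{eq:upper}
F(0)\le \exp(-K^{1-v}/3)+K^{-(1-v)/2}\le 2K^{-(1-v)/2}.
\end{equation}

For $F(-b)$, note that $r_j\ge u$ for $j\le K$ and $r_j=0$ for $j>K$. By Slepian's
inequality, $F(-b)$ does not increase when $Z_{K+1},\ldots,Z_N$ are replaced by
standard normal variables independent of each other and of $Z_1,\ldots,Z_K$. A
union bound and Lemma \ref{lem:tail} then give
\begin{equation}\label{eq:lower}
F(-b)\ge 2^{-(N-K)}\,\bbP\Big(\min_{j\le K}Z_j\ge-ub\Big)
\ge 2^{-(N-K)}\{1-K\bPhi(ub)\}\ge 2^{-(N-K)-1}.
\end{equation}
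The factor $2^{-(N-K)}$ is harmless, because the hypotheses force $N-K$ to be
bounded.

\begin{lemma}\label{lem:band}
Under the assumptions of Theorem \ref{thm:main}, $N-K\le L$.
\end{lemma}

\begin{proof}
Assume $N>K$ and let $m=\min(K,N-K)$. For $1\le i,j\le m$, the correlation
$\rho_{i,K+j}$ is at least $u$ if $i>j$, and is zero otherwise. Hilbert's
inequality (Lemma \ref{lem:hilbert}), applied inside the expectation, gives
\[
um(\log m-1)\le u\sum_{d=1}^{m}\frac{m-d}{d}
\le\bbE\sum_{\substack{1\le i,j\le m\\ i\ne j}}\frac{Z_iZ_{K+j}}{i-j}
\le\frac{\pi}{2}\,\bbE\sum_{i=1}^m\big(Z_i^2+Z_{K+i}^2\big)=\pi m .
\]
Thus $m\le L$. Since $K>L$, we must have $m=N-K$.
\end{proof}

By \eqref{eq:upper}, \eqref{eq:lower} and Lemma \ref{lem:band},
$F(0)/F(-b)\le 2^{L+2}K^{-(1-v)/2}$. Proposition \ref{prop:key} now reads
\[
\alpha_{N,\delta}\le 2^{1+(L+2)\lambda}\,\delta\,e^{2\delta^2}\,
K^{4\lambda^2/u^2-(1-v)\lambda/2}.
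\]
Choose $\lambda=u^2(1-v)/16$. The exponent of $K$ equals $-G$, and the leading
constant is at most $C$ because $\lambda\le1/16$. \qed

\section{Connections with the original bound}\label{sec:connect}
The following example shows that the hypotheses can be met for arbitrarily large
$K$, and it limits the form that any bound can take. Fix $1/2\le u<2^{-1/2}$ and
let $v=2u^2$. For $K\ge3$ and $N=K+1$, define
\begin{equation}\label{eq:example}
Z_1=W_1,\qquad Z_N=W_N,\qquad
Z_j=u(W_1+W_N)+(1-v)^{1/2}W_j\quad(2\le j\le K).
\end{equation}
Then $\Sigma_N\in\m B_{N,K}$ and $(\rho_{\min},\rho_{\max})=(u,v)$. This pair lies
in $\m Q$ because $4u(1-u)\le1$.

\begin{proposition}\label{prop:example}
In example \eqref{eq:example}, with $\gamma=4(1-v)/v$,
\[
\alpha_{N,\delta}\ge\tfrac16\{\Phi(\delta)-\tfrac12\}\,K^{-\gamma}
\quad\text{for all }\delta>0,
\]
and $\alpha_{N,\delta}\ge1-6K^{-1/2}$ for $\delta=3(\log K)^{1/2}$.
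\end{proposition}

\begin{proof}
We have $Z\ge\zero$ whenever $W_1\ge0$, $W_N\ge(\gamma\log K)^{1/2}$ and
$\min_{2\le j\le K}W_j\ge-(2\log K)^{1/2}$. By Lemma \ref{lem:tail}, the last two
events have probability at least $K^{-\gamma}/3$ and $1/2$. Hence
\[
\bbP(Z_1\le\delta,\ Z\ge\zero)\ge\tfrac16\{\Phi(\delta)-\tfrac12\}K^{-\gamma},
\]
which proves the first claim. Letting $\delta\to\infty$ gives
$F(0)\ge K^{-4}/12$, since $\gamma\le4$. The second claim follows from
$1-\alpha_{N,\delta}\le\bPhi(\delta)/F(0)\le6K^4e^{-\delta^2/2}$.
\end{proof}

At $\delta=3(\log K)^{1/2}$, the left side of \eqref{eq:original} therefore tends
to one. For fixed $C'$ and $G>0$ the right side tends to zero, so the constants
cannot both be free of $\delta$.

The example also bears on the exponent. The statement in \citet{zhou2020} leaves
$G$ unspecified, while its proof arrives at $(1-\eta)/v-2(1-u)/u$ for any small
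$\eta>0$. That value is not valid throughout $\m Q$. At $(u,v)=(0.7,0.98)$ it tends
to $8/49$ as $\eta\to0$, whereas Proposition \ref{prop:example} excludes every
exponent above $\gamma=4/49$. Moreover, the generalized Slepian inequality used in
that proof (their Lemma 1) fails. It would make $\bbP(0\le X_1\le1,\ X_2\ge2)$
non-decreasing in the correlation of a standard bivariate normal vector. This
probability is positive at correlation zero and tends to zero as the correlation
tends to one.

\begin{remark}
We chose $G$ for ease of proof. A heavier tool gives a larger exponent. Let
$M=\min_{j\le K}Z_j$, which is a $1$-Lipschitz function of a standard normal
vector, and write $\bbP(M\ge0)=\bPhi(a)$. For such a function, the Gaussian
isoperimetric inequality \citep{borell1975,sudakov1978} states that
$\bbP(M\ge t)\le\bPhi(a+t)$ for $t\ge0$. Hence $F(s)\le\bPhi(a+us)$ for $s>0$,
while $F(0)\ge2^{-L}\bPhi(a)$ as in \eqref{eq:lower}. Fix $u,v,\delta$ and let
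$K\to\infty$. Taking $x^2=2(1-\varepsilon)\log K$ in \eqref{eq:split}, with
$\varepsilon>0$ arbitrarily small, shows that $a^2\ge\{2(1-v)/v-o(1)\}\log K$.
Using $s=ua/(1-u^2)$ in \eqref{eq:shift} and $\log\bPhi(x)\sim-x^2/2$, we obtain
\[
\alpha_{N,\delta}\le\delta\exp\Big[-\{1+o(1)\}\frac{u^2a^2}{2(1-u^2)}\Big]
\le\delta\,K^{-G^*+o(1)},\qquad G^*=\frac{u^2(1-v)}{v(1-u^2)} .
\]
In example \eqref{eq:example}, $G^*=(1-v)/(2-v)\ge\gamma/12$, so there $G^*$ is
optimal up to a constant factor.
\end{remark}

\section{Discussion}
Each hypothesis has one role in the proof. The bound $\rho_{\max}<1$ makes the
orthant improbable. The bound $\rho_{\min}>0$ ensures that a shift of order
$(\log K)^{1/2}$ along $r$ relaxes all but boundedly many of the constraints.
Log-concavity then transfers a fixed share of this gain to a much shorter shift,
whose cost is smaller than that share.

Lemma \ref{lem:band} also shows how restrictive the hypotheses are, both here and
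in \citet{zhou2020}. Correlations cannot stay above a fixed positive level across
a wide band and then drop to zero, unless the band covers nearly the whole matrix.
A result for $N\gg K\gg1$ must allow them to taper. Proposition \ref{prop:key}
makes no banding assumption and remains available in that setting, where the task
is to bound $F(0)/F(-b)$.

\appendix
\section{Auxiliary results}\label{sec:aux}

\begin{lemma}[\citealp{slepian1962}]\label{lem:slepian}
Let $X$ and $Y$ be centered normal vectors in $\mathbb R^d$ with unit variances
and $\bbE(X_iX_j)\le\bbE(Y_iY_j)$ for all $i,j$. Then
$\bbP(X\ge t)\le\bbP(Y\ge t)$ for every $t\in\mathbb R^d$.
\end{lemma}

\begin{lemma}[\citealp{prekopa1971}]\label{lem:logc}
If $X$ is a non-degenerate normal vector in $\mathbb R^d$, the sets
$A,B\subset\mathbb R^d$ are convex, and $0<w<1$, then
$\bbP\{X\in wA+(1-w)B\}\ge\bbP(X\in A)^w\,\bbP(X\in B)^{1-w}$.
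\end{lemma}
Applied to the translates $tr+\m C$ of the orthant, this says that $F$ is
log-concave.

\begin{lemma}[Hilbert's inequality; \citealp{schur1911}]\label{lem:hilbert}
For $x,y\in\mathbb R^m$,
\[
\sum_{i\ne j}\frac{x_iy_j}{i-j}\le\pi\|x\|_2\|y\|_2
\le\frac\pi2\big(\|x\|_2^2+\|y\|_2^2\big).
\]
\end{lemma}

\begin{lemma}\label{lem:tail}
For $x\ge0$, $\ e^{-x^2}/3\le\bPhi(x)\le e^{-x^2/2}/2$.
\end{lemma}
\begin{proof}
Write $\bPhi(x)=(2\pi)^{-1/2}\int_0^\infty e^{-(x+y)^2/2}\,dy$, and use
$x^2+y^2\le(x+y)^2\le2x^2+2y^2$ together with $2^{-3/2}>1/3$.
\end{proof}

\end{document}
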